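# 2-Anonymity, one row at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blocki and Williams proved that an optimal 2-anonymization of a database can be found in polynomial time. Their proof calls the Simplex Matching algorithm of Anshelevich and Karagiozova. We give a short proof that uses only ordinary weighted matching. The key fact is that when one row is added, an optimal partition into pairs and triples needs to gain or lose just one triple. The proof also covers generalization hierarchies and Simplex Matching itself.

## 1. Introduction

A database is a table with $n\ge2$ rows and $m$ columns over an arbitrary alphabet. It is *2-anonymous* if every row is identical to some other row. In the *suppression* model, we must make the table 2-anonymous by replacing as few entries as possible by $\star$.

More generally, each column has a *generalization hierarchy*. This is a rooted tree whose leaves are the alphabet symbols, with nonnegative node costs that do not decrease towards the root. An entry may be kept for free, or replaced by a proper ancestor at that ancestor's cost. Suppression is the case where the only inner node is $\star$, of cost 1.

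We reprove the main theorem of Blocki and Williams [2, Theorem 1], including its extension to hierarchies [2, Section 3.1].

**Theorem 1.** *A minimum-cost 2-anonymization can be found in deterministic polynomial time, for suppression and for arbitrary generalization hierarchies.*

The only outside result we use is the following.

**Edmonds' theorem** [4]. *A minimum-cost perfect matching in a graph with rational edge costs can be found in strongly polynomial time.* On $n$ vertices, $O(n^3)$ arithmetic operations suffice [6].

### Previous proofs

Blocki and Williams observe that it suffices to partition the rows into pairs and triples, and that the resulting costs form an instance of Simplex Matching. The difficulty then lies in the theorem of Anshelevich and Karagiozova [1], who solve Simplex Matching by a weakly polynomial local search. Its analysis rests on a covering theorem for cubic graphs. Pap [7] gives a related polyhedral approach.

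Theorem 1 also follows from later work on weighted general factors.

- Dudycz and Paluch [3] give a local search for all degree constraints with gaps of length at most one.
- Kobayashi [5] simplifies their proof; see also the discussion in Sebő's 2026 survey [8]. He joins two solutions by a chain of exchanges, reorders the chain, and proves geometric convergence. The reordering lemma needs a minimal counterexample, several reductions and a case analysis.
- Shao and Živný [9] treat a class of constraints that includes the ones needed here. They give a simpler local-improvement proof for this class, and a strongly polynomial algorithm. Their analysis uses structural results on subcubic graphs of arbitrary size.

These papers prove more general theorems than we do.

### What is new

Our contribution is the one-row update rule, Theorem 2, and its proof by induction on the rows. Deleting a group from an optimal partition leaves an optimal partition. Because of this, the induction shows at once that the two partitions in a smallest counterexample differ in just three triples. Six one-line identities then exclude that possibility.

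We need no covering or decomposition theorem, no chain of exchanges, no scaling and no convergence analysis. The algorithm consists of two nested loops around a matching routine.

Several ingredients have precedents. The reduction to pairs and triples is from [2]. Comparing two solutions by covering their difference with exchanges is in the spirit of [1]. Fixing the parity choices (here, the triples) and solving the rest by matching is used in [3, 5, 9]. Shao and Živný [9] also pass from one exact optimum to the next by a single local search, relaxing a degree constraint where we add a row.

## 2. Pairs and triples

Let $V$ be a finite set of *rows*. A *group* is a subset of size two (a *pair*) or three (a *triple*). A *partition* always means a partition into groups. Every set of at least two rows has one.

Each row $x$ of a group $G$ pays a real *price* $p(x,G)$. The cost of $G$ is $c(G)=\sum_{x\in G}p(x,G)$, and the cost $c(M)$ of a partition $M$ is the sum of the costs of its groups. A partition of a set is *optimal* if it has minimum cost among the partitions of that set.

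We assume only that when a row leaves a triple, the other two together pay no more than before:

$$c(\{x,y\})\le p(x,T)+p(y,T)\qquad\text{for distinct rows }x,y\text{ of a triple }T. \tag{1}$$

**2-anonymity has this form.** For a group $G$, consider the columns that are not constant on $G$. In each of them take the lowest common ancestor of the entries of $G$, and let $q(G)$ be the total cost of these ancestors. The cheapest way to make the rows of $G$ identical costs $q(G)$ per row. Put $p(x,G)=q(G)$. Since $q$ is monotone under inclusion, (1) holds.

Every partition $M$ of $V$ gives a 2-anonymization of cost $c(M)$. Conversely, in any 2-anonymization the classes of identical rows can be split into pairs and triples, which gives a partition of no greater cost. So it suffices to find an optimal partition of $V$.

Write $t(M)$ for the set of triples of $M$, and let

$$d(M,N)=|t(M)\mathbin{\triangle}t(N)|.$$

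This distance ignores the pairs. We write $S+v$ and $S-v$ for adding and deleting an element.

**Theorem 2.** *Assume (1). Let $S\subset V$ with $|S|\ge2$, and let $v\in V\setminus S$. For every optimal partition $M$ of $S$ there is an optimal partition $N$ of $S+v$ with $d(M,N)=1$.*

**Proof of Theorem 1 from Theorem 2.** Let $V_i$ consist of the first $i$ rows, and let $M_2=\{V_2\}$. For $i=3,\dots,n$ do the following.

> For each triple $T\subseteq V_i$, form the family $t(M_{i-1})\mathbin{\triangle}\{T\}$. If its triples are disjoint, complete it to a partition of $V_i$ by a minimum-cost perfect matching of the uncovered rows. Let $M_i$ be the cheapest partition found.

The number of uncovered rows is even, because $|t(M_{i-1})|\equiv i-1\pmod 2$. If $M_{i-1}$ is optimal, then by Theorem 2 one of the families tried is the set of triples of an optimal partition of $V_i$. Hence $M_i$ is optimal, and by induction so is $M_n$.

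The algorithm computes $O(n^3)$ group costs and at most $\sum_{i\le n}\binom i3=\binom{n+1}4$ matchings. For suppression this takes $O(n^3m+n^7)$ operations. ∎

## 3. Proof of Theorem 2

We first assume that every set $S$ of at least two rows has a *unique* optimal partition $\operatorname{opt}(S)$. Step 4 removes this assumption.

Let $M=\operatorname{opt}(S)$ and $N=\operatorname{opt}(S+v)$. We prove $d(M,N)=1$ by induction on $|S|$. This is clear for $|S|=2$, so let $|S|\ge3$. We will use the fact that any subfamily of an optimal partition is an optimal partition of its union.

### Step 1. Delete the group containing $v$

Suppose that $v$ lies in a pair $\{v,u\}$ of $N$. Deleting this pair leaves $\operatorname{opt}(S-u)$, which has the same triples as $N$. So $d(M,N)=1$ by induction.

Otherwise $v$ lies in a triple $T=\{v,a,b\}$ of $N$. Deleting $T$ leaves $L=\operatorname{opt}(S-a-b)$. The set $S-a-b$ is nonempty and has a partition, so it has at least two rows. By induction,

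$$d(L,\operatorname{opt}(S-a))=d(\operatorname{opt}(S-a),M)=1.$$

Thus $d(L,M)$ is 0 or 2. If it is 0, then $d(M,N)=1$ and we are done. So assume that $d(L,M)=2$. Then $t(M)\mathbin{\triangle}t(N)$ consists of $T$ and two other triples, $U$ and $W$.

For $x\in S$, let $M(x)$ and $N(x)$ be the groups of $M$ and $N$ that contain $x$. Put

$$w(x)=p(x,M(x))-p(x,N(x)),\qquad w(X)=\sum_{x\in X}w(x).$$

The partition $L\cup\{\{a,b\}\}$ of $S$ differs from $M$. By uniqueness and (1),

$$c(M)<c(L)+c(\{a,b\})\le\sum_{x\in S}p(x,N(x)).$$

That is, $w(S)<0$. We will reach a contradiction by showing that $w(S)\ge0$.

### Step 2. Exchanges

Form a bipartite multigraph with the groups of $M$ as the nodes on one side and the groups of $N$ on the other. Each row $x\in S$ is an edge joining $M(x)$ to $N(x)$. The degree of a node is its size, except that $T$ has degree 2.

Call $X\subseteq S$ *forward* if it meets

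- no pair of $M$ or $N$ in exactly one row,
- no triple of $M$ in exactly one row, and
- no triple of $N$ in exactly two rows.

Call $X$ *backward* if the same holds with $M$ and $N$ interchanged. Then

$$w(X)\ge0\ \text{ for forward }X,\qquad w(X)\le0\ \text{ for backward }X. \tag{2}$$

To see this, place every row of $S+v$ at its $N$-node, and move the rows of a forward set $X$ to their $M$-nodes. No node now holds exactly one row, so the nonempty nodes give a partition of $S+v$. By (1) it costs at most $c(N)+w(X)$. Since $N$ is optimal, $w(X)\ge0$.

Likewise, starting from $M$ and moving a backward set $X$ to its $N$-nodes gives a partition of $S$ of cost at most $c(M)-w(X)$. Since $M$ is optimal, $w(X)\le0$.

### Step 3. Three shapes

The rows of a component not containing $T$ are partitioned optimally by both $M$ and $N$. By uniqueness, $M$ and $N$ agree there, and $w$ vanishes there. So $U$ and $W$ lie in the component $H$ of $T$, and the edges of $H$ have total weight $w(S)$.

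The two copies of a group common to $M$ and $N$ form a component by themselves. Hence $U$ and $W$ are the only nodes of $H$ of degree 3, and all its other nodes have degree 2. Such a connected multigraph is either a *dumbbell* (two disjoint cycles joined by a path) or a *theta* (three internally disjoint paths from $U$ to $W$). Up to interchanging $U$ and $W$, there are three places for $T$.

In each case we split the edges of $H$ into pieces. Every piece meets every pair of $M$ or $N$ in zero or two rows. So whether a union $X$ of pieces is forward or backward can be read from its *type* $(|X\cap T|,|X\cap U|,|X\cap W|)$.

- **I. $T$ is on the joining path of a dumbbell.** Let $A$ and $B$ be the two sides of $T$, each including its cycle. Their types are $(1,3,0)$ and $(1,0,3)$.
- **II. $T$ is on the cycle through $U$ of a dumbbell.** Let $A$ and $B$ be the two paths from $T$ to $U$, each of type $(1,1,0)$. Let $C$ be the rest, of type $(0,1,3)$.
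- **III. $T$ is on a theta.** It splits one of the three paths into $A$, of type $(1,1,0)$, and $B$, of type $(1,0,1)$. Let $C$ and $D$ be the other two paths, each of type $(0,1,1)$.

In the table, juxtaposition denotes union. The last line covers both mixed cases of shape III, by the symmetry between $U$ and $W$.

| Shape | Case | Identity |
|---|---|---|
| I | all | $w(S)=w(A)+w(B)$ |
| II | $U\in N$ | $w(S)=w(A)+w(B)+w(C)$ |
| II | $U\in M$ | $w(S)=w(AC)+w(BC)-w(C)$ |
| III | $U,W\in N$ | $w(S)=w(A)+w(B)+w(C)+w(D)$ |
| III | $U,W\in M$ | $w(S)=w(ACD)+w(BCD)-w(C)-w(D)$ |
| III | $U\in M,\ W\in N$ | $2w(S)=w(AC)+w(AD)+w(B)+w(BCD)$ |

Adding types shows that on each right-hand side, every set with a plus sign is forward and every set with a minus sign is backward. For example, the types in the last line are $(1,2,1)$, $(1,2,1)$, $(1,0,1)$ and $(1,2,3)$. None has a 1 at $U\in M$, or a 2 at $T\in N$ or $W\in N$.

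By (2), $w(S)\ge0$. This contradiction completes the induction.

### Step 4. Ties

Now drop the uniqueness assumption, and let $M$ be any optimal partition of $S$. We use a standard lexicographic perturbation, which is needed only in the analysis.

List all groups as $G_1,G_2,\dots$ in four blocks: the pairs contained in a group of $M$, the triples of $M$, the other pairs, and the other triples. Add $\varepsilon4^i$ to every price in $G_i$. Each triple is listed after its three pairs, so (1) still holds.

The cost of a partition increases by $\varepsilon$ times an integer whose $i$-th digit in base 4 is $|G_i|$ if $G_i$ is used, and 0 otherwise. Different partitions therefore get different increases. Among the partitions of $S$, the increase is smallest for $M$, since $M$ is the only one that uses just the first two blocks.

So for small $\varepsilon>0$ all optimal partitions are unique, they are also optimal for the original prices, and $\operatorname{opt}(S)=M$. By Steps 1–3, $N=\operatorname{opt}(S+v)$ is as required. ∎

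## 4. Two remarks

**The proof also solves Simplex Matching.** In that problem, certain pairs and triples are allowed and have nonnegative costs $c$. Every pair inside an allowed triple $T$ is allowed, and the total cost $\sigma(T)$ of these three pairs is at most $2c(T)$. The goal is a cheapest partition into allowed groups.

Let $K$ exceed the sum of all given costs. Give forbidden pairs cost $K$ and forbidden triples cost $2K$. Then $\sigma(T)\le2c(T)$ for every triple, and an optimal partition avoids forbidden groups whenever that is possible. Set

$$p(x,\{x,y\})=\tfrac12c(\{x,y\}),\qquad p(x,T)=\tfrac13\bigl(c(T)+\sigma(T)\bigr)-c(T-x).$$

The prices in each group add up to its cost, and (1) holds with slack $\frac13(2c(T)-\sigma(T))\ge0$. So the algorithm of Section 2 solves Simplex Matching in strongly polynomial time. This reproves the theorem that [2] uses as a black box.

**Weighted matching is already a special case of Theorem 1.** Take a graph with an even number $n$ of vertices and positive integer edge weights written in unary. Make one row for each vertex. For an edge $xy$ of weight $k$, make $k$ columns whose entries are all distinct, except that rows $x$ and $y$ agree.

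No column is constant on a triple, and every matching extends to a partition of the rows into pairs. So the optimal number of stars is $nm-2\mu$, where $\mu$ is the maximum weight of a matching. Any proof of Theorem 1 therefore yields a polynomial algorithm for weighted matching with unary weights. Weighted matching is the only tool our proof assumes.
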